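\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\bz}{{\bar z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calF}{\mathcal{F}}

\title{Clustering with Outliers and Capacities in Dynamic Streams\\ Using Near-optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the memory needed to preserve all costs of high-dimensional Euclidean $(k,z)$-clustering with $m$ outliers under insertions and deletions. We give a linear sketch of
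\[
\tO\big(d\,(m+k\eps^{-\max\{2,z\}})\big)
\]
bits that approximates the cost of every center set within $1\pm\eps$. The same sketch preserves the cost under every prescription of the cluster sizes, without violating them. It therefore also handles capacitated and balanced clustering, and fair clustering with one copy per group. In the natural parameter range, a matching lower bound holds already for static data without capacities.

For $k$-median and $k$-means the answer is thus $\tilde\Theta(d(m+k\eps^{-2}))$ bits. Outliers cost only their own description, and capacities and deletions cost only polylogarithmic factors. This differs from coresets, for which both outliers and capacities were recently shown to force a polynomial increase in size. The best previous dynamic streaming bounds were $\tO(k+m)\cdot\poly(d/\eps)$ with outliers [Jiang and Lou, 2025] and $\tO(kd)\cdot\poly(1/\eps)$ without them [Guo, Jiang, Krauthgamer, Woodruff, Xie and Zhou, 2026].

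Technically, we reduce all constraints to the estimation of dual potentials. We estimate a potential through a chain of increasingly accurate upper bounds. The top of the chain is counted exactly and absorbs the outliers, and the bottom is sampled at several precisions.
\end{abstract}

\section{Introduction}

Given a dataset $X\subseteq\R^d$, $(k,z)$-clustering asks for $k$ centers $C=(c_1,\dots,c_k)$ that minimize $\sum_{p\in X}\dist(p,C)^z$. The cases $z=1$ and $z=2$ are $k$-median and $k$-means. Applications often modify this vanilla objective in two ways. In clustering with outliers~\cite{CKMN01}, the $h$ points farthest from $C$ are not charged, and we denote the resulting cost by $\cost^{(h)}(X,C)$. In capacitated clustering, the sizes of the clusters are restricted.

One function captures both modifications. For a \emph{size vector} $\gamma=(\gamma_0,\dots,\gamma_k)\ge0$ whose entries sum to $|X|$, let
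\[
\cost(X,C,\gamma):=\min\Big\{\sum_{p\in X}\sum_{i=1}^k\sigma(p,i)\|p-c_i\|^z\ :\ \sigma\ge0,\ \ \sum_{i=0}^k\sigma(p,i)=1,\ \ \sum_{p\in X}\sigma(p,i)=\gamma_i\Big\}.
\]
Index $0$ collects the outliers, so $\cost^{(h)}(X,C)$ is the minimum of this quantity over $\gamma$ with $\gamma_0=h$. For integral $\gamma$, the optimal assignment $\sigma$ can be taken integral.

The usual way to compress such objectives is a coreset, a small weighted subset that preserves all costs. Jiang and Lou~\cite{JL25} asked for the \emph{price of robustness}: how much larger must the summary be when up to $m$ outliers are allowed? For Euclidean coresets the answer is now known, and it is not additive. Huang, Li and Wu~\cite{HLW26} showed, for example, that optimal robust coresets for $k$-means have
\[
\Theta(m)+\tilde\Theta\big(\min\{k\eps^{-4},\ k^{3/2}\eps^{-2}+k\sqrt m\,\eps^{-1}\}\big)
\]
points. Prabhu, Schwiegelshohn and Shyam~\cite{PSS26} showed that capacities have a price as well.

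Much less is known in the dynamic streaming model~\cite{Ind04}, where a set $X\subseteq[\Delta]^d$ is given by a sequence of insertions and deletions. Jiang and Lou gave the first algorithm with outliers, using $\tO(k+m)\cdot\poly(d/\eps)$ space, and suggested other variants of clustering as the next target. For capacities, the algorithm of~\cite{EMZ19} violates the constraints by a factor $1+\eps$. Even for vanilla clustering, the known algorithms lose a polynomial factor in $d$ or an unspecified one in $1/\eps$.

We settle these questions together. When the summary is measured in bits, the price of robustness is additive, and neither capacities nor deletions have a polynomial price.

\subsection{Our Results}

Following~\cite{ZTHH25,GJK26}, we ask for a data structure that reports costs. Throughout, $z\ge1$ is a constant, $\bz:=\max\{2,z\}$, $n$ bounds the size of the dataset, and $\tO$ hides $\poly\log(nd\Delta/\eps)$ factors.

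\begin{definition}
An \emph{$\eps$-oracle} for $X$ returns a value in $(1\pm\eps)\cost(X,C,\gamma)$ for every $C\in(\R^d)^k$ and every size vector $\gamma$ with $\gamma_0\le m$.
\end{definition}

\begin{theorem}[Upper bound]\label{thm:main}
For $k\ge1$, $m\ge0$ and $0<\eps<1/2$, there is a randomized linear sketch of
\[
\tO\big(d\,(m+k\eps^{-\bz})\big)
\]
bits, including its random seeds, with the following property. For every $X\subseteq[\Delta]^d$ presented as a dynamic stream, the sketch is an $\eps$-oracle for $X$ with probability at least $0.9$.

An update, or a query for $\cost^{(h)}(X,C)$ with integer $h\le m$, takes time polynomial in the sketch size. A query with prescribed sizes takes an extra factor of $2^{\tO(k)}$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
There are constants $\eps_0,c'>0$ such that the following holds for $\eps\le\eps_0$, $\Delta\ge20(m+k\sqrt d/\eps)$ and $n\ge m+k\eps^{-\bz}$. Consider any randomized encoding of static datasets that, with probability $2/3$, approximates $\cost^{(h)}(X,C)$ within $1\pm\eps$ for all $C$ and $h\in\{0,m\}$. It needs
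\begin{enumerate}
\item[(a)] $\Omega(md)$ bits;
\item[(b)] $\Omega(kd\eps^{-2})$ bits, if $k\ge2$ and $d\ge c'\eps^{-2}$;
\item[(c)] $\Omega(kd\eps^{-z})$ bits, if $k\ge\eps^{-z}$ and $d\ge c'\log(1/\eps)$.
\end{enumerate}
\end{theorem}

Part (b) is essentially due to Zhu, Tian, Huang and Huang~\cite{ZTHH25}, and we include a short proof for completeness. Together, the parts show that Theorem~\ref{thm:main} is tight in $k$, $m$, $d$ and $\eps$ simultaneously, up to polylogarithmic factors. This holds for $z\le2$ under the conditions of (b), and for $z\ge2$ under the conditions of (c). Table~\ref{tab} lists the earlier bounds.

\begin{table}[ht]
\centering\small
\caption{Space for $(1+\eps)$-approximation in dynamic streams, without polylogarithmic factors.}\label{tab}
\begin{tabular}{llll}
\toprule
problem & space & output & reference\\
\midrule
vanilla, $z=1$ & $kd^4\eps^{-2}$ & coreset & \cite{BFL17}\\
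vanilla, $z=2$ & $k\poly(d/\eps)$ & coreset & \cite{HSYZ18}\\
vanilla, $z\in\{1,2\}$ & $kd\poly(1/\eps)$ & oracle & \cite{GJK26}\\
vanilla, integer $z>2$ & $k(d/\eps)^{O(z)}$ & oracle & \cite{GJK26}\\
outliers, $z\in\{1,2\}$ & $(k+m)\poly(d/\eps)$ & coreset & \cite{JL25}\\
capacities violated by $1+\eps$ & $\poly(kd/\eps)$ & coreset & \cite{EMZ19}\\
outliers and exact capacities, $z\ge1$ & $d(m+k\eps^{-\max\{2,z\}})$ & oracle & ours\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Other Variants of Clustering}
The oracle is correct for all $(C,\gamma)$ at once. Exhaustive search over it therefore gives a $(1+O(\eps))$-approximate solution under any constraint on the cluster sizes, even one chosen after the stream ends. This includes capacities and lower bounds, with up to $m$ outliers. To our knowledge, this is the first dynamic streaming algorithm that meets such constraints exactly.

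The median of $O(\log(1/\delta))$ independent oracles fails with probability at most $\delta$. For fair clustering with $g$ disjoint groups, fix how many points of each group go to each cluster. The cost is then a sum of $g$ terms $\cost(X_j,C,\gamma^j)$, so $\tO(g)$ copies of the sketch suffice.

\paragraph{Scope}
Our output is an oracle and not a subset of $X$. By~\cite{HLW26}, a coreset stored point by point cannot in general be this small. As in~\cite{BFL17,JL25}, the dataset is a set and the stream does not depend on the random seeds. The algorithm of~\cite{GJK26} also tolerates adaptive streams, which we do not claim.

\subsection{Technical Overview}

\paragraph{From Constraints to Potentials}
By duality, $\cost(X,C,\gamma)$ is the maximum over $\alpha$ of $\sum_pf(p)-\langle\gamma,\alpha\rangle$, where
\[
f(p)=\min\{\alpha_0,\ \min_i(\|p-c_i\|^z+\alpha_i)\}.
\]
The sum is linear in the data, and only $2^{\tO(kd)}$ pairs $(C,\alpha)$ matter. By the median trick, we can therefore afford $\tO(kd)$ repetitions of an estimator that works for one pair with constant probability. Each repetition may use only $\tO(\eps^{-2})$ bits when $z\le2$.

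\paragraph{Absorbing the Outliers}
We build a randomly shifted grid hierarchy on an $\tO(1)$-dimensional projection. We stop at the finest level that has $\tO(k+m)$ nonempty cells, and for each of these cells we store its exact size and one data point, its \emph{anchor}. This is the only place where we pay for $m$. At every finer level, the points outside the $\tO(k)$ largest cells outnumber the outliers by a factor of two, so they can be charged to the optimal robust cost.

\paragraph{Sampling at Several Precisions}
It remains to estimate the total difference between $f(p)$ and a value computed from the anchor of $p$. This takes $\eps^{-2}$ samples, and evaluating $f$ to accuracy $\eps$ on a sample takes $\eps^{-2}$ random projections. We avoid the product of these two costs by the multilevel Monte Carlo method~\cite{Gil08}. With $\tO(4^j)$ projections, the error is $2^{-j}$ times the radius of the cell. The correction from precision $j-1$ to precision $j$ has variance proportional to $4^{-j}$, so it needs only $4^{-j}\eps^{-2}$ samples.

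\paragraph{Key Idea: One-sided Estimates}
For $z>1$, a small error in the distance to a far center changes $\|p-c_i\|^z$ by a lot. Under capacities, a far center may be nearly tied with the minimizer, so unbiased distance estimates would make $f$ very noisy. We instead always \emph{overestimate} distances. The error in $f(p)$ is then governed by the true minimizer alone.

This bounds our error in terms of the cost $A$ of the assignment that $\alpha$ induces. For a suboptimal $\alpha$, however, $A$ can far exceed the cost being estimated. We resolve this by multiplying all costs by a few factors $\lambda\in[1,1+\eps]$. Since $A$ is the derivative of the dual objective in $\lambda$, a large $A$ creates enough slack to pay for the error that it causes.

\subsection{Related Work}

Heavy cells in shifted grids and telescoping sums over them come from~\cite{FS05,BFL17,HSYZ18}. Exact sizes for a bounded-diameter partition, and two-level recovery of its small parts, are central to~\cite{JL25}; our Lemma~\ref{lem:light} is a variant of their recovery procedure.

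Dual potentials were used to analyze coresets for capacitated clustering in~\cite{PSSW26} and for robust clustering in~\cite{HLW26}. The latter work also gains slack from a factor $1+\eps$ on the costs. Guo et al.~\cite{GJK26} average $\tO(kd)$ independent projections to handle all center sets. Estimating distances relative to a stored nearby point appears in~\cite{IW18}. For earlier offline coresets with outliers and constraints, see~\cite{HJLW23,HLLW25}.

\section{Preliminaries}

Assume $n\ge\max\{2,k+m\}$, and let $\Lambda:=\log(nd\Delta/\eps)$. Hidden constants may depend on $z$. ``With high probability'' means probability $1-2^{-c\Lambda}$ for a constant $c$ of our choice.

Let $\OPT:=\min_C\cost^{(m)}(X,C)$. Then $\cost(X,C,\gamma)\ge\OPT$ whenever $\gamma_0\le m$. If $|X|>k+m$, two inliers share a center, and hence $\OPT\ge2^{-z}$.

Each of our counters is a sum, over the integers or a prime field, of one term for each $p\in X$. Deletions thus cancel insertions, and only the final set $X$ matters. One counter stores $|X|$. The decoder needs real arithmetic only to $\tO(1)$ bits of precision, and we ignore this rounding.

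\paragraph{Standard Sketches}
For a nonnegative vector $v$, let $T_H(v)$ be the sum of all but its $H$ largest entries.

\begin{lemma}\label{lem:tools}
Let $v$ be a nonnegative integer vector with $\|v\|_1\le n$, indexed by strings of $\tO(1)$ bits. There are linear sketches with polynomial-time decoders that, with high probability,
\begin{enumerate}
\item[(a)] use $\tO(K)$ bits, return $v$ if it has at most $K$ nonzero entries, and otherwise report that it has more;
\item[(b)] use $\tO(H/\eta)$ bits and return a sparse $\hat v$ with $\|\hat v-v\|_\infty\le\eta\,T_H(v)/H$, for a given $0<\eta\le1$;
\item[(c)] use $\tO(H)$ bits and return $\tau$ with $T_H(v)\le\tau\le O(T_H(v))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is sparse recovery~\cite{CM06}. Part (b) is the $\ell_1$ heavy hitters problem with a tail guarantee~\cite{CM05,LNNT16}. For (c), apply (b) with $\eta=1$ and let $u$ keep the $H$ largest entries of $\hat v$. Then $T_H(v)\le\|v-u\|_1\le4T_H(v)$, and an independent $\ell_1$ sketch~\cite{Ind06} estimates $\|v-u\|_1$ within a constant factor.
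\end{proof}

\begin{fact}\label{fact:tail}
If $Y$ is a sum of $q$-wise independent indicator variables and $\mathbb E Y\le\mu$, then $\Pr[Y\ge2\mu+q]\le2^{-q}$.
\end{fact}
\noindent Indeed, $\mathbb E\binom Yq\le\mu^q/q!$, while $\binom Yq\ge(2\mu)^q/q!$ on this event.

\begin{lemma}[Distances relative to an anchor]\label{lem:dist}
For $0<\beta,\zeta<1$, there is a random sign matrix $S$ with $O(\beta^{-2}\log(2/\zeta))$ rows and $O(\log(2d))$ seed bits per row such that the following holds. For fixed $p,a,c\in\R^d$ and $r\ge\|p-a\|$, one can compute from $Sp,a,c,r$ and the seed a number that, with probability $1-\zeta$, equals $\|p-c\|\pm\beta r$.
\end{lemma}
\begin{proof}
Take independent rows with $4$-wise independent entries. For fixed $u,v$, a median of means of the products $(Su)_i(Sv)_i$ equals $\langle u,v\rangle\pm\frac\beta5\|u\|\|v\|$ with probability $1-\zeta/2$~\cite{AGMS02}.

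If $\|a-c\|\le2r$, estimate $\|p-c\|^2$ directly. The square root of the estimate has error at most $\frac\beta5\cdot3r$. Otherwise, estimate the last two terms of
\[
\|p-c\|^2=\|a-c\|^2+2\langle p-a,a-c\rangle+\|p-a\|^2 .
\]
The error is at most $\frac\beta2 r\|a-c\|$, and $\|p-c\|\ge\|a-c\|/2$. So the square root of the positive part of the estimate has error at most $\beta r$.
\end{proof}

\begin{lemma}[Recovering light labels]\label{lem:light}
Let $Y$ be a set of $2^{O(\Lambda)}$ items of $b$ bits, where each item determines a label of $\tO(1)$ bits. For integers $K,u\ge1$, there is a linear sketch of $\tO(Kub)$ bits whose decoder always returns a subset of $Y$. Suppose that all but $Ku$ items carry one of some $K$ labels. Then, with high probability, the output contains every item whose label is carried by at most $u$ items.
\end{lemma}
\begin{proof}
Hash the labels into $8K$ buckets with a universal hash function. Each bucket stores its number of items and their first $2u$ power sums modulo a prime $P>\max\{2^b,2u\}$. If a bucket holds at most $2u$ items, Newton's identities and root finding recover them.

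Fix a label with at most $u$ items. It collides with another of the $K$ special labels with probability at most $1/8$. By Markov's inequality, the remaining labels put more than $u$ items in its bucket with probability at most $1/8$. So its bucket is recovered with probability $3/4$, and $O(\Lambda)$ independent copies suffice.
\end{proof}

\section{Reduction: From Constraints to Potentials}

For centers $C$ and potentials $\alpha\in\R^{k+1}$, define
\[
f(p):=\min\Big\{\alpha_0,\ \min_{i\in[k]}\big(\|p-c_i\|^z+\alpha_i\big)\Big\}.
\]
Fix a minimizing index for each $p$. Let $\delta(p)$ be the distance from $p$ to that center, with $\delta(p)=0$ for index $0$. Put
\[
\Phi(C,\alpha):=\sum_{p\in X}f(p),\qquad A(C,\alpha):=\sum_{p\in X}\delta(p)^z .
\]

\begin{theorem}[Sketching potentials]\label{thm:pot}
Fix a family $\calN$ of $2^{\tO(kd)}$ pairs $(C,\alpha)$, and let $\xi=\eps/\Lambda^{O(1)}$. There is a linear sketch of $\tO(d(m+k\eps^{-\bz}))$ bits such that, with probability at least $0.9$, one of the following holds.
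\begin{enumerate}
\item The decoder recovers $X$.
\item We have $|X|>k+m$, and for every $(C,\alpha)\in\calN$ the decoder computes in polynomial time a value $\hat\Phi(C,\alpha)$ with
\[
|\hat\Phi(C,\alpha)-\Phi(C,\alpha)|\le\xi\,\big(A(C,\alpha)+\OPT\big).
\]
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:pot} in Section~\ref{sec:stream}. Here we derive the main result from it.

\subsection{Proof of Theorem~\ref{thm:main}}

If $X$ is recovered, queries are answered by linear programming. So assume the second case, in which $\OPT\ge2^{-z}$. Since every admissible query has cost at least $\OPT$, it suffices to achieve error $O(\eps)(\cost+\OPT)$ and then rescale $\eps$.

\paragraph{Discretizing the Centers}
Fix $o\in[\Delta]^d$ and let $D:=\sqrt d\Delta/\eps$. Call $c_i$ \emph{distant} if $\|c_i-o\|>D$. All grid points are at distance $(1\pm\eps)\|c_i-o\|$ from such a center, so it contributes $(1\pm O(\eps))\gamma_i\|c_i-o\|^z$ under every assignment. We add this amount to the answer, transfer $\gamma_i$ to $\gamma_0$, and replace $c_i$ by $o$. The rest of the argument allows arbitrary $\gamma_0$.

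Next, round each center to a fixed $\frac\eps{2n}$-net of the ball of radius $3D$ around $o$, which has $2^{\tO(d)}$ points. By Minkowski's inequality, $\cost^{1/z}$ changes by at most $\eps/2\le\eps\,\OPT^{1/z}$. It remains to estimate $V:=\cost(X,C,\gamma)$ within $O(\eps)(V+\OPT)$ for centers in the net. Now all values $\|p-c_i\|^z$ are at most $M:=(5D)^z$.

\paragraph{The Scaled Dual}
For $\lambda\ge1$, let
\[
F(\lambda,\alpha):=\lambda\Phi(C,\alpha/\lambda)-\langle\gamma,\alpha\rangle,\qquad A_\lambda:=A(C,\alpha/\lambda).
\]
This is the dual objective of the assignment problem with all costs multiplied by $\lambda$. It is nondecreasing in $\lambda$, and linear programming duality gives
\begin{equation}\label{eq:dual}
\max_\alpha F(\lambda,\alpha)=\lambda V .
\end{equation}
Keeping the minimizing indices for $\lambda$ while changing the scale to $\lambda'$ shows that
\begin{equation}\label{eq:super}
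F(\lambda',\alpha)\le F(\lambda,\alpha)+(\lambda'-\lambda)A_\lambda .
\end{equation}

For $\lambda=1$, the maximum in \eqref{eq:dual} is attained in $[0,M]^{k+1}$. Indeed, adding a constant to all potentials does not change $F$, so we may assume $\min_i\alpha_i=0$. Then $f\le M$ on $X$, and lowering larger potentials to $M$ does not decrease $F$.

\paragraph{The Decoder}
Set
\[
B:=\lceil\log_2(2^znM)\rceil+3,\qquad \lambda_s:=1+\frac{s\eps}B,\qquad \xi:=\frac\eps{4B},\qquad \theta:=\frac{\eps2^{-z}}{nB}.
\]
Let $\mathcal G$ consist of the vectors in $[0,M+\theta]^{k+1}$ whose entries are multiples of $\theta$. Let $\calN$ consist of all pairs $(C,\alpha/\lambda_s)$ with centers in the net, $\alpha\in\mathcal G$ and $s\in[B]$. Then $\log|\calN|=\tO(kd)$. Replacing $\Phi$ by $\hat\Phi$ gives values $\hat F$ with
\[
|\hat F(\lambda_s,\alpha)-F(\lambda_s,\alpha)|\le2\xi(A_{\lambda_s}+\OPT).
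\]
The decoder returns
\[
\hat V:=\max_{\alpha\in\mathcal G}\ \min_{s\in[B]}\ \hat F(\lambda_s,\alpha),
\]
which takes $2^{\tO(k)}$ evaluations of $\hat\Phi$.

\paragraph{Error Analysis}
Round an optimal $\alpha$ up to $\mathcal G$. This loses at most $n\theta\le\eps\,\OPT/B$, so in particular
\begin{equation}\label{eq:near}
F(1,\alpha)\ge V-O(\eps/B)(V+\OPT).
\end{equation}
For every $s\in[B]$, equations \eqref{eq:dual}--\eqref{eq:near} give
\[
(\lambda_s-1)A_{\lambda_s}\le F(\lambda_s,\alpha)-F(1,\alpha)\le(\lambda_s-1)V+O(\eps/B)(V+\OPT).
\]
Since $\lambda_s-1\ge\eps/B$, we get $A_{\lambda_s}=O(V+\OPT)$. As $F(\lambda_s,\alpha)\ge F(1,\alpha)$, it follows that $\hat V\ge V-O(\eps)(V+\OPT)$.

For the other direction, fix any $\alpha\in\mathcal G$. The numbers $A_{\lambda_s}+\OPT$ lie in $[2^{-z},2nM]$, so they cannot drop by a factor of two at each of $B-1$ steps. Hence some $s<B$ satisfies $A_{\lambda_s}+\OPT\le2(A_{\lambda_{s+1}}+\OPT)$. For this $s$, \eqref{eq:super} and \eqref{eq:dual} yield
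\[
\hat F(\lambda_s,\alpha)\le F(\lambda_{s+1},\alpha)-\frac\eps BA_{\lambda_{s+1}}+4\xi\,(A_{\lambda_{s+1}}+\OPT)\le(1+\eps)V+\eps\,\OPT .
\]
Thus $\hat V\le(1+\eps)V+\eps\,\OPT$.

\paragraph{Fast Queries without Capacities}
Now let $V=\cost^{(h)}(X,C)$ for an integer $h\le m$. If all centers are distant, return $(|X|-h)\dist(o,C)^z$. Otherwise, a center farther than $3D$ from $o$ is never the nearest one. We replace such centers by copies of a remaining center and round to the net.

For $\alpha=(u,0,\dots,0)$ and $\gamma_0=h$, we have
\[
F(\lambda,\alpha)=\sum_{p\in X}\min\{u,\lambda\dist(p,C)^z\}-hu,
\]
whose maximum over $u$ is $\lambda V$. For $\lambda=1$, the maximum is attained at the $(h+1)$-st largest value of $\dist(p,C)^z$, which is at most $V$. Raising $u$ by $x$ loses at most $mx$.

Take a geometric sequence from $\theta$ to $M$ with ratio $1+\eps/(B(m+1))$, and round its terms up to multiples of $\theta$. One of these $\tO((m+1)/\eps)$ values of $u$ satisfies \eqref{eq:near}. The error analysis therefore applies when we maximize over these values only.\qed

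\section{Streaming Implementation: Proof of Theorem~\ref{thm:pot}}\label{sec:stream}

\paragraph{Algorithm Overview}
The sketch has two parts with independent randomness. The first recovers a \emph{skeleton}, which is a forest of heavy cells with their anchors and sizes. The second recovers short projections of sampled points. We describe both parts and the estimator, and defer the proofs to Sections~\ref{sec:skel} and~\ref{sec:err}. Let $\eta\le1/2$ be an accuracy parameter of the form $\eps/\Lambda^{O(1)}$, to be fixed at the end.

\paragraph{Cells}
Let $t=\Theta(\Lambda)$ be sufficiently large, and set
\[
L:=\lceil\log_2(2t^{3/2}\sqrt d\Delta)\rceil,\quad H:=800k(L+1),\quad K:=2H+2m,\quad W:=(4t^{3/2})^z\,\OPT .
\]
The value $W$ appears only in the analysis. Draw uniformly random $G\in\{\pm1\}^{t\times d}$ and $w\in\{0,\dots,2^L-1\}^t$. For $0\le\ell\le L$, define
\[
\varphi_\ell(p):=\lfloor(Gp+w)/2^\ell\rfloor,\qquad r_\ell:=2^{\ell+1}.
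\]
The \emph{cells} of level $\ell$ are the nonempty subsets of $X$ on which $\varphi_\ell$ takes a given value, their \emph{label}. Cells of different levels are nested, and labels have $\tO(1)$ bits. Let $T_\ell$ be the number of points outside the $H$ largest cells of level $\ell$.

\begin{lemma}[Geometry of the cells]\label{lem:cells}
With probability at least $0.98$, the following hold.
\begin{enumerate}
\item Cells of level $\ell$ have diameter at most $r_\ell$, and $G$ is injective on $X$.
\item Some level has at most $K$ cells. If $\ell^*$ is the lowest such level, then $H<T_\ell\le2W/r_\ell^z$ for all $\ell<\ell^*$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Skeleton]\label{lem:skel}
Condition on Lemma~\ref{lem:cells}. A sketch of $\tO(d(k+m)+k/\eta)$ bits yields, with high probability, the level $\ell^*$, numbers $\tau_\ell$ for $\ell<\ell^*$, and the labels of a family of \emph{heavy} cells. For each heavy cell $Q$ it also yields an anchor $a_Q\in Q$ and a number $\hat n_Q$. These satisfy the following.
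\begin{enumerate}
\item All cells of level $\ell^*$, called \emph{roots}, are heavy and have $\hat n_Q=|Q|$. Every other heavy cell has a lower level and a heavy parent.
\item For $\ell<\ell^*$, we have $T_\ell\le\tau_\ell\le\min\{n,O(T_\ell)\}$. Level $\ell$ has at most $2H$ heavy cells, and each has $|Q|\ge2\tau_\ell/H$ and $|\hat n_Q-|Q||\le\eta\tau_\ell/H$.
\item A non-heavy cell of level $\ell$ with a heavy parent, called \emph{crucial}, has at most $4\tau_\ell/H$ points.
\end{enumerate}
\end{lemma}

If $\ell^*=0$, the roots are singletons and their anchors form $X$, which is the first case of the theorem. So assume $\ell^*>0$. Then $|X|>K>k+m$, and no cell of level $0$ is heavy because $2\tau_0/H>1$. The crucial cells therefore partition $X$.

Let $X_\ell$ be the union of the crucial cells of level $\ell$. Then $|X_\ell|\le T_\ell+H\cdot4\tau_\ell/H\le5\tau_\ell$. For $p\in X_\ell$, let $Q(p)$ be the lowest heavy cell containing $p$, and put $a(p):=a_{Q(p)}$ and $r(p):=r_{\ell+1}$. Thus $\|p-a(p)\|\le r(p)$, and
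\begin{equation}\label{eq:mass}
\tau_\ell r_\ell^z=O(W),\qquad\sum_{p\in X}r(p)^z=O(LW).
\end{equation}

\paragraph{Samples}
Let
\[
J:=\lceil\log_2(1/\eta)\rceil,\qquad N_j:=\lceil4^{-j}\eta^{-\bz}\rceil\ \ (j\in[J]),\qquad R:=H+\lceil4\ln(100|\calN|)\rceil=\tO(kd).
\]
For each repetition $\rho\in[R]$ and precision $j\in[J]$, draw two objects independently.
\begin{itemize}
\item A matrix $S_{\rho,j}$ from Lemma~\ref{lem:dist}, with $\beta=2^{-j}$ and $\zeta=1/(20nkJ)$. We let $S_{\rho,0}$ be empty.
\item A $q$-wise independent hash function from the keys $Gp$ to strings of $\lceil\log_2n\rceil$ bits, where $q=\Theta(\Lambda)$ is sufficiently large. We say that $p$ is \emph{$(\rho,j)$-sampled at rate $2^{-i}$} if the first $i$ bits of its hash value are zero.
\end{itemize}
Let $\pi_{\ell,j}$ be the smallest rate that is at least $\min\{1,N_j/\tau_\ell\}$. Let $Y_{\rho,j,\ell}$ be the set of points of $X_\ell$ that are $(\rho,j)$-sampled at this rate.

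\begin{lemma}[Recovering the samples]\label{lem:samples}
A sketch of $\tO(R\eta^{-\bz})$ bits, including all these seeds, yields with high probability the triple $(Gp,S_{\rho,j-1}p,S_{\rho,j}p)$ for all $\rho,j,\ell$ and all $p\in Y_{\rho,j,\ell}$.
\end{lemma}

\paragraph{The Estimator}
Fix $(C,\alpha)$, and abbreviate $\Phi=\Phi(C,\alpha)$ and $A=A(C,\alpha)$. For a vector $\dd\in\R^k_{\ge0}$, write
\[
f[\dd]:=\min\{\alpha_0,\ \min_i(\dd_i^z+\alpha_i)\}.
\]
For a heavy cell $Q$ of level $\ell$, let $\bar f(Q):=f[(\|a_Q-c_i\|+r_\ell)_i]$. This is an upper bound for $f$ on $Q$. Writing $Q^+$ for the parent of $Q$, telescoping gives
\[
\Phi_0:=\sum_{p\in X}\bar f(Q(p))=\sum_{\text{roots }Q}|Q|\,\bar f(Q)+\sum_{\text{other heavy }Q}|Q|\,\big(\bar f(Q)-\bar f(Q^+)\big).
\]
Let $\hat\Phi_0$ be the last expression with $\hat n_Q$ in place of $|Q|$.

We now refine these upper bounds. Fix $\rho$ and $p$, and write $a=a(p)$ and $r=r(p)$. Call $c_i$ \emph{remote} for $p$ if $\|a-c_i\|>r/\eta$. Define vectors $\dd^0,\dots,\dd^J$ as follows.
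\begin{itemize}
\item If $j=0$ or $c_i$ is remote, let $\dd^j_i:=\|a-c_i\|+r$.
\item Otherwise, let $\dd^j_i$ be the estimate of $\|p-c_i\|$ that Lemma~\ref{lem:dist} computes from $S_{\rho,j}p$, plus $2^{-j}r$.
\end{itemize}
Put $f_{\rho,j}(p):=f[\dd^j]$, so that $f_{\rho,0}(p)=\bar f(Q(p))$. Finally, set
\[
Z_\rho:=\sum_{j=1}^J\sum_{\ell<\ell^*}\frac1{\pi_{\ell,j}}\sum_{p\in Y_{\rho,j,\ell}}\big(f_{\rho,j}(p)-f_{\rho,j-1}(p)\big),\qquad
\hat\Phi:=\hat\Phi_0+\operatorname*{median}_{\rho\in[R]}Z_\rho .
\]
The key $Gp$ and the skeleton determine $a(p)$ and $r(p)$. So the output of Lemmas~\ref{lem:skel} and~\ref{lem:samples} suffices to compute $\hat\Phi$.

\begin{lemma}[Error analysis]\label{lem:err}
Fix any skeleton satisfying Lemmas~\ref{lem:cells} and~\ref{lem:skel}. Then
\begin{enumerate}
\item $|\hat\Phi_0-\Phi_0|\le O(\eta\Lambda)(A+W)$;
\item for each $\rho$, with probability at least $0.9$, $|Z_\rho-(\Phi-\Phi_0)|\le O(\eta\Lambda)(A+W)$.
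\end{enumerate}
\end{lemma}

\paragraph{Concluding Theorem~\ref{thm:pot}}
Fix the skeleton. The variables $Z_1,\dots,Z_R$ are defined whether or not recovery succeeds, and they are independent. By Hoeffding's inequality, their median violates the bound of Lemma~\ref{lem:err} with probability at most $e^{-0.32R}\le0.01/|\calN|$.

Take a union bound over $\calN$ and over the failure events of Lemmas~\ref{lem:cells}--\ref{lem:samples}. With probability at least $0.9$, all pairs satisfy $|\hat\Phi-\Phi|\le O(\eta\Lambda)(A+W)$. Since $W=O(\Lambda^{3z/2})\,\OPT$, it suffices to let $\eta$ be a small constant times $\xi/\Lambda^{1+3z/2}$. The total space is
\[
\tO\big(d(k+m)+k/\eta+R\eta^{-\bz}\big)=\tO\big(d(m+k\eps^{-\bz})\big).
\]
Updates and decoding take polynomial time.\qed

\subsection{Building the Sketch: Proofs of Lemmas~\ref{lem:cells}--\ref{lem:samples}}\label{sec:skel}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
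Let $C^*\subseteq[1,\Delta]^d$ attain $\OPT$. By the Johnson--Lindenstrauss lemma for sign matrices~\cite{Ach03}, with probability $0.99$ all $p,p'\in X\cup C^*$ satisfy
\[
\tfrac12\sqrt t\,\|p-p'\|\le\|G(p-p')\|\le2\sqrt t\,\|p-p'\| .
\]
Points in one cell of level $\ell$ have $\|G(p-p')\|\le2^\ell\sqrt t$. This proves the first item.

Call a label of level $\ell$ \emph{central} if it equals $\lfloor(y+w)/2^\ell\rfloor$ for an integer vector $y$ with $\|y-Gc\|_\infty\le2^\ell/t$ and some $c\in C^*$. Fix $c$ and one coordinate. The integers in this range form at most $2^{\ell+1}/t$ consecutive pairs, and each pair is separated with probability $2^{-\ell}$. The coordinates of $w$ are independent, so $c$ contributes at most $(1+2/t)^t\le e^2$ central labels in expectation. By Markov's inequality, with probability $0.99$ there are at most $H$ central labels over all levels.

Every point within distance $2^\ell/(2t^{3/2})$ of $C^*$ has a central label. At level $L$ this covers all of $X$, so that level has at most $H$ cells. At any level, at most $W/r_\ell^z$ inliers are farther than this from $C^*$, and hence
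\[
T_\ell\le m+W/r_\ell^z .
\]
A level $\ell<\ell^*$ has more than $K$ cells, so $T_\ell>H+2m$. Therefore $T_\ell\le2(T_\ell-m)\le2W/r_\ell^z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:skel}]
At every level, apply the three sketches of Lemma~\ref{lem:tools} to the vector of cell sizes. Part (a) gives $\ell^*$ and the roots with their sizes. Part (c) gives $\tau_\ell$, which we cap at $n$. Part (b) gives estimates $\hat n_Q$ with error at most $\eta T_\ell/H$.

Going down from the roots, declare a label of level $\ell$ heavy if its parent is heavy and $\hat n_Q\ge3\tau_\ell/H$. The bounds on the sizes of heavy and crucial cells follow. Apart from the $H$ largest cells, at most $T_\ell/(2\tau_\ell/H)\le H$ cells can be heavy.

It remains to find anchors. For every level and every rate $2^{-i}$ with $0\le i\le\lceil\log_2n\rceil$, run $O(\Lambda)$ independent trials. A trial samples points at this rate by a pairwise independent hash of $Gp$. It feeds the sampled points themselves, with labels $\varphi_\ell(p)$, to Lemma~\ref{lem:light} with parameters $K$ and $u=80$. This takes $\tO(Kd)$ bits.

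For a heavy cell $Q$, consider the rate $\pi$ with $4\le\pi|Q|<8$, or $\pi=1$ if $|Q|<4$. No point of $Q$ is sampled with probability at most $1/4$, by Chebyshev's inequality. More than $80$ are sampled with probability at most $1/10$.

If $Q$ is a root, its level has at most $K$ labels, so the hypothesis of Lemma~\ref{lem:light} holds. Otherwise, the expected number of sampled points outside the $H$ largest cells is $\pi T_\ell\le4H\le2K$, and the hypothesis fails with probability at most $1/40$. So each trial returns a point of $Q$ with probability at least $1/2$. With high probability, every heavy cell gets an anchor.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:samples}]
The rates $\pi_{\ell,j}$ are not known during the stream, so we keep one copy of Lemma~\ref{lem:light} for every level $\ell$, precision $j$ and rate. All $R$ repetitions share this copy. Its parameters are $H$ and $u_j:=\lceil16RN_j/H\rceil+q$. For each $\rho$ and each point $p$ that is $(\rho,j)$-sampled at that rate, it receives the item
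\[
(\rho,\ Gp,\ S_{\rho,j-1}p,\ S_{\rho,j}p)\qquad\text{with label }\varphi_\ell(p).
\]
An item has $\tO(4^j)$ bits. Since $R\ge H$ and $N_j=O(4^{-j}\eta^{-\bz})$, each copy takes $\tO(Hu_j4^j)=\tO(R\eta^{-\bz})$ bits. There are $\tO(1)$ copies, and the seeds take $\tO(R4^J)=\tO(R\eta^{-2})$ bits.

The decoder uses the rate $\pi_{\ell,j}\le2N_j/\tau_\ell$. At this rate, a crucial cell has at most $8RN_j/H$ items in expectation. The cells outside the $H$ largest have at most $2RN_j$ items in expectation. By Fact~\ref{fact:tail}, with high probability these numbers are at most $u_j$ and $Hu_j$, respectively. Lemma~\ref{lem:light} then returns all items of all crucial cells, and the decoder recognizes them from their keys.
\end{proof}

\subsection{Error Analysis: Proof of Lemma~\ref{lem:err}}\label{sec:err}

The following fact is the reason for overestimating distances.

\begin{fact}\label{fact:one}
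Let $\dd\le\dd'$ coordinatewise, and let index $i$ attain the minimum in $f[\dd]$. If $i=0$, then $f[\dd']=f[\dd]$. Otherwise, with $e:=\dd'_i-\dd_i$,
\[
0\le f[\dd']-f[\dd]\le z\,e\,(\dd_i+e)^{z-1}.
\]
\end{fact}
\noindent The lower bound is monotonicity. For the upper bound, use the same index $i$ in $f[\dd']$.

\paragraph{The Skeleton Term}
Let $Q$ be a heavy cell of level $\ell<\ell^*$, and let $p\in Q$. The vectors that define $\bar f(Q)$ and $\bar f(Q^+)$ exceed the true distances from $p$ by between $0$ and $4r_\ell$. Fact~\ref{fact:one} gives
\[
|\bar f(Q)-\bar f(Q^+)|=O(\delta(p)^z+r_\ell^z).
\]
Average this over $p\in Q$, and use $|Q|\ge\tau_\ell/H$. The error that $Q$ contributes to $\hat\Phi_0$ is then at most
\[
\frac{\eta\tau_\ell}H\cdot O\Big(\frac1{|Q|}\sum_{p\in Q}\delta(p)^z+r_\ell^z\Big)\le O(\eta)\Big(\sum_{p\in Q}\delta(p)^z+\frac{\tau_\ell r_\ell^z}H\Big).
\]
By \eqref{eq:mass}, the at most $2H$ heavy cells of level $\ell$ contribute $O(\eta)(A+W)$ in total. Roots contribute no error. Summing over the levels proves the first item.

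\paragraph{Pointwise Bounds}
Fix $\rho$ and drop it from the notation. The anchors are independent of the matrices $S_{\rho,j}$. So with probability at least $0.95$, all of the at most $nkJ$ distance estimates are accurate. Fix matrices for which this holds.

For a point $p$ with $r=r(p)$, define $\dd^\infty_i:=\dd^0_i$ if $c_i$ is remote, and $\dd^\infty_i:=\|p-c_i\|$ otherwise. Let $f_\infty(p):=f[\dd^\infty]$. For all $0\le j\le J$ and all $i$,
\[
\dd_i^\infty\le\dd_i^j\le\dd_i^\infty+2^{1-j}r,
\]
and $\dd^j_i=\dd^\infty_i$ if $c_i$ is remote. Put $\mu(p):=\min\{\delta(p)+r,\ r/\eta\}$. We claim that
\begin{equation}\label{eq:point}
0\le f_\infty(p)-f(p)\le O(\eta)\,\delta(p)^z,\qquad 0\le f_j(p)-f_\infty(p)\le O\big(2^{-j}r\,\mu(p)^{z-1}\big).
\end{equation}
Let $i$ be the minimizing index fixed for $f(p)$. There are three cases.
\begin{itemize}
\item If $i=0$, then $f_j(p)=f_\infty(p)=f(p)$.
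\item Suppose $c_i$ is not remote. Then $i$ also attains the minimum in $f[\dd^\infty]$, and $f_\infty(p)=f(p)$. Moreover $\dd_i^\infty=\delta(p)\le r/\eta+r$, so $\dd_i^\infty+2r=O(\mu(p))$. Fact~\ref{fact:one} gives the second bound.
\item Suppose $c_i$ is remote. Then $\delta(p)\ge r/\eta-r\ge r/(2\eta)$, so $\mu(p)=r/\eta$, and Fact~\ref{fact:one} gives the first bound. Let $i'$ attain the minimum in $f[\dd^\infty]$. If $i'=0$ or $c_{i'}$ is remote, then $f_j(p)=f_\infty(p)$. Otherwise $\dd^\infty_{i'}+2r\le r/\eta+3r=O(\mu(p))$, and Fact~\ref{fact:one} gives the second bound.
\end{itemize}

\paragraph{Bias and Variance}
By \eqref{eq:mass}, $\sum_p\mu(p)^z=O(A+LW)$. Over the choice of the sampling hash functions, the terms of $Z_\rho$ telescope in expectation:
\[
\mathbb E Z_\rho=\sum_{p\in X}\big(f_J(p)-f_0(p)\big)=\sum_{p\in X}f_J(p)-\Phi_0 .
\]
Since $2^{-J}\le\eta$ and $r(p)\le\mu(p)$, \eqref{eq:point} shows that this is $\Phi-\Phi_0\pm O(\eta)(A+LW)$.

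The sampling events are pairwise independent, and terms with $\pi_{\ell,j}=1$ have no variance. For every other term, with $p\in X_\ell$ and $r=r(p)$, \eqref{eq:mass} gives
\[
\frac1{\pi_{\ell,j}}\le\frac{\tau_\ell}{N_j}\le O\Big(\frac{4^j\eta^{\bz}\,W}{r^z}\Big).
\]
Since $1\le\mu(p)/r\le1/\eta$, \eqref{eq:point} gives
\[
\big(f_j(p)-f_{j-1}(p)\big)^2\le O(4^{-j})\,r^z\mu(p)^z\Big(\frac{\mu(p)}r\Big)^{z-2}\le O\big(4^{-j}\eta^{2-\bz}\big)\,r^z\mu(p)^z .
\]
Multiplying these bounds and summing over $j$ and $p$,
\[
\operatorname{Var}Z_\rho\le O(J\eta^2W)(A+LW)\le O(\eta^2\Lambda^2)(A+W)^2 .
\]
By Chebyshev's inequality, $Z_\rho$ is within $O(\eta\Lambda)(A+W)$ of its mean with probability $0.95$. This proves the second item.\qed

\section{Lower Bounds: Proof of Theorem~\ref{thm:lower}}

Call two datasets \emph{incompatible} if, on some query, one has cost more than $1+3\eps$ times that of the other. No encoding string is correct for both. Given a pairwise incompatible family, some fixing of the randomness succeeds on two thirds of it. So the logarithm of its size is a lower bound on the number of bits, up to an additive constant.

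We use the Gilbert--Varshamov bound in the following form. Over an alphabet of size $a$, there is a code of length $s$ and distance at least $s/2$ with at least $(\sqrt a/2)^s$ words.

\paragraph{Part (a)}
Let $|X|=m+1$, and place all centers at one point $c$. The cost with $m$ outliers is zero exactly when $c\in X$. So all $\binom{\Delta^d}{m+1}\ge2^{d(m+1)}$ such datasets are pairwise incompatible.

\paragraph{Sites and Blocks}
For (b) and (c) we use $h=0$. Place $k':=\lfloor k/2\rfloor$ sites along a coordinate axis, with spacing $\lceil10\sqrt d/\eps\rceil$. We will define a family $\calF$ of $2^{\Omega(qd)}$ \emph{blocks}, each a set of $q$ points in $\{\pm1\}^d$. A dataset has one translated block at each site.

Choosing the blocks according to a code gives $2^{\Omega(kqd)}$ datasets, any two of which differ at $k'/2$ or more sites. Fix two of them, $X$ and $X'$, and write $P$ and $P'$ for their blocks at a site. We describe centers relative to their site. The spacing ensures that every point is served within its own site. Below, $c_0>0$ is a small constant, and $\eps_0$ and $c'$ are chosen after it.

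\paragraph{Part (b)}
Let $q:=\lfloor c_0\eps^{-2}\rfloor$, and view blocks as $q\times d$ matrices. We require that every $P\in\calF$ has all singular values in $[0.9\sqrt d,1.1\sqrt d]$, and that
\[
\|P'P^\top\|_F\le0.1\,d\sqrt q\qquad\text{for distinct }P,P'\in\calF .
\]
Since $d\ge c'q$, a random sign matrix meets the first condition with probability at least $1/2$~\cite{Ver18}. For a fixed such $P$, the function $P'\mapsto\|P'P^\top\|_F$ is convex and $1.1\sqrt d$-Lipschitz, with second moment $q^2d$. By Talagrand's inequality~\cite{Ver18}, it exceeds $0.1\,d\sqrt q$ with probability $e^{-\Omega(qd)}$. Greedy selection gives the family $\calF$.

At a site where $P\ne P'$, choose $s\in\{\pm1\}^q$ with $\|P'P^\top s\|\le\|P'P^\top\|_F$, which exists by averaging. Let $v:=P^\top s/\|P^\top s\|$, and open the two centers $\pm\sqrt d\,v$. A point $p$ then pays $(2d)^{z/2}(1-u_p)^{z/2}$, where $u_p:=|\langle p,v\rangle|/\sqrt d\le1$. We have
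\[
\sum_{p\in P}u_p\ge\frac{\|P^\top s\|}{\sqrt d}\ge0.9\sqrt q,\qquad\sum_{p\in P'}u_p\le\frac{\sqrt q\,\|P'v\|}{\sqrt d}\le\frac{\sqrt q}9,
\]
and $\sum_pu_p^2\le1.21$ in either block. Since $(1-u)^{z/2}=1-zu/2+O(u^2)$ on $[0,1]$, the block $P'$ costs $\Omega(\sqrt q)(2d)^{z/2}$ more than $P$.

At the other sites, open one center at the site itself. Every block costs at most $q(2d)^{z/2}$, so the relative gap between $X'$ and $X$ is $\Omega(1/\sqrt q)$. This exceeds $3\eps$ for small $c_0$.

\paragraph{Part (c)}
Let $D:=c_0/\eps\ge2$ and $q:=\lceil D^z\rceil\le k'$. Take $2^{\Omega(d)}$ sign vectors with pairwise inner products at most $d/2$, and split them into $q$ equal groups. A block picks one vector from each group according to a code. Since $d\ge c'\log(1/\eps)$, this gives $2^{\Omega(qd)}$ blocks, any two of which share at most $q/2$ points.

Select $\lfloor k'/q\rfloor$ sites where $X$ and $X'$ differ. At each of them, open the $q$ centers $Dp$ for $p\in P$. At every other site, open one center at the site itself. This uses at most $k$ centers.

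Measure costs in units of $d^{z/2}$. The dataset $X$ costs at most $k'q+k'D^z=O(k'D^z)$. At a selected site, each point of $P$ pays $(D-1)^z$, and each point of $P'\setminus P$ pays at least $(D^2-D+1)^{z/2}\ge(D-\frac12)^z$. So $X'$ costs more than $X$ by at least
\[
\frac{k'}{2q}\cdot\frac q2\cdot\Big((D-\tfrac12)^z-(D-1)^z\Big)=\Omega(k'D^{z-1}).
\]
The relative gap is $\Omega(1/D)$, which exceeds $3\eps$ for small $c_0$.\qed

\end{document}
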